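\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Aa}{\mathcal A}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathfrak N}
\newcommand{\act}{\mathfrak a}
\newcommand{\pop}{{[p]}}
\newcommand{\series}[1]{[\![#1]\!]}
\newcommand{\lseries}[1]{(\!(#1)\!)}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
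\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ad}{ad}

\title{Periods and quantization of arbitrary smooth Lagrangian subvarieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\OO_h$ be a Frobenius-constant quantization of a symplectic variety over a perfect field of odd characteristic. For a restricted Lagrangian subvariety $Y$, Mundinger constructed a class which decides whether some line bundle on $Y$ can be quantized with a given $p$-support. We remove the hypothesis that $Y$ is restricted, compute the obstruction for every $p$-support, and determine which line bundles can be quantized. The answer is one equation between the Chern class of the bundle, the period of $\OO_h$, and an explicit class attached to the $p$-support. We also classify quantizations of vector bundles, and we show that the restriction of the period to $Y$ alone does not decide whether a quantization exists.
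\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>2$ and $(X,\omega)$ a smooth symplectic variety of dimension $2n$ over $k$. We write $X'$ for the Frobenius twist and regard $\OO_{X'}$ as a subsheaf of $\OO_X$. A \emph{Frobenius-constant quantization}, in the sense of Bezrukavnikov and Kaledin \cite{bk}, is a quantization $\OO_h$ of $\OO_X$ with an isomorphism $s$ from $\OO_{X'}\series h$ onto its center, such that $s(f^p)\equiv \tilde f^p \bmod h^{p-1}$ for every lift $\tilde f$ of a function $f$. It determines an operation
\[ f^\pop = h^{1-p}\bigl(\tilde f^p-s(f^p)\bigr) \bmod h \]
on $\OO_X$, which is encoded by a section $[\eta]$ of $\Omega^1_X/d\OO_X$ with $d\eta=\omega$.

Let $Y\subseteq X$ be a smooth closed Lagrangian subvariety. A \emph{quantization} of a coherent sheaf $\LL$ on $Y$ is an $\OO_h$-module $M$, flat and complete over $k\series h$, with $M/hM\cong \LL$. Its \emph{$p$-support} is the closed formal subscheme of $X'\series h$ cut out by its annihilator in the center. When $\LL$ is a line bundle, the $p$-support is a \emph{formal deformation} of $Y'$: it is flat over $k\series h$ with special fiber $Y'$.

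Mundinger \cite{mun} treated the case where $Y$ is \emph{restricted}, meaning that its ideal $I_Y$ is stable under $f\mapsto f^\pop$. To a formal deformation $Z$ of $Y'$ which is trivial modulo $h^p$ he attached a class in $H^2(Z,\mathbb G_m)$, which vanishes exactly when some line bundle has a quantization with $p$-support $Z$ \cite[Theorem 1.2]{mun}. For the constant deformation $Z=Y'\series h$ he identified it with the restriction of the Brauer class $[\OO_h^\sharp]$ of Bogdanova and Vologodsky \cite{bv}. For an individual line bundle he found a necessary condition, which is sufficient if the class vanishes and $\Pic(Z)\to\Pic(Y')$ is onto \cite[Theorem 4.14]{mun}.

Simple examples fall outside this setting. If $\alpha$ is a closed $1$-form on a smooth variety, the $h$-connection $hd+\alpha$ quantizes the structure sheaf of the graph of $\alpha$ in the cotangent bundle. Its $p$-support is the graph of $\alpha'-h^{p-1}C(\alpha)$, where $C$ is the Cartier operator. When $C(\alpha)\ne0$, the subvariety is not restricted and the $p$-support moves at order $h^{p-1}$. This first motion is always forced. For any Lagrangian $Y$ and $f\in I_Y$, the function $f^\pop|_Y$ lies in $\OO_{Y'}$, so we may make the following definition.

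\begin{definition}\label{def: admissible}
A formal deformation $Z$ of $Y'$ is \emph{admissible} if
\begin{equation}\label{eq: admissible}
 f^p+h^{p-1}\,f^\pop|_Y=0\quad\text{in }\OO_Z/h^p
\end{equation}
for all local sections $f$ of $I_Y$.
\end{definition}

Our criterion is an equation in the relative cohomology group
\[ H^2(Z,Y)=\mathbb H^2_{\acute et}\bigl(\OO_Z^\times\to\OO_Y^\times\bigr), \]
where the complex sits in degrees $0$ and $1$. There is an exact sequence
\[ \Pic(Z)\to\Pic(Y)\xrightarrow{\ c\ }H^2(Z,Y)\to H^2(Z,\mathbb G_m). \]
The bundle $K_Y^{\otimes p}$ comes from the relative canonical bundle of $Z$, so $c(K_Y)$ is killed by $p$, and we put $\frac12c(K_Y)=\frac{1-p}2c(K_Y)$. Two more classes enter. The \emph{period} $\Per(\OO_h)\in H^2(X'\series h,X)$ depends only on $\OO_h$ and lifts $[\OO_h^\sharp]$. The \emph{action class} $\act(Z)\in H^2(Z,Y)$ depends only on $(X,[\eta])$ and $Z$. It is killed by $p$, and it comes from the torsor of solutions $\beta$ of
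\[ C^{-1}\beta-\beta\equiv\eta/h \quad\text{modulo exact forms} \]
on the formal scheme of $p$-th roots of functions on $Z$, with $h$ inverted.

\begin{theorem}\label{thm: main}
Let $k$ be perfect, $Y\subseteq X$ any smooth Lagrangian subvariety, and $Z$ a formal deformation of $Y'$. A line bundle $\LL$ on $Y$ has a quantization with $p$-support $Z$ if and only if $Z$ is admissible and
\begin{equation}\label{eq: main}
 c(\LL)=\Per(\OO_h)|_Z+\tfrac12c(K_Y)+\act(Z)\quad\text{in }H^2(Z,Y).
\end{equation}
The isomorphism classes of these quantizations then form a torsor over the kernel of $\Pic(Z)\to\Pic(Y)$.
\end{theorem}

The proof uses an Azumaya algebra $\Aa_Z$, which exists on every admissible $Z$. If the line bundle is left unspecified, we obtain the following extension of \cite[Theorems 1.2 and 1.3]{mun}. Here $Y$ is not even assumed to be Lagrangian, and $\bar\act$ denotes the image of $\act$ in $H^2(-,\mathbb G_m)$.

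\begin{theorem}\label{thm: existence}
Let $k$ be arbitrary, $Y\subseteq X$ a smooth closed subvariety of dimension $n$, and $Z$ a formal deformation of $Y'$. The following are equivalent:
\begin{enumerate}
\item some line bundle on $Y$ has a quantization with $p$-support $Z$;
\item the Azumaya algebra $\OO_h|_Z[h^{-1}]$ splits;
\item $Y$ is Lagrangian, $Z$ is admissible, and $[\Aa_Z]=0$ in $H^2(Z,\mathbb G_m)$.
\end{enumerate}
If $k$ is perfect, $Y$ is Lagrangian and $Z$ is admissible, then
\[ [\Aa_Z]=[\OO_h^\sharp]|_Z+\bar\act(Z). \]
\end{theorem}

In higher rank, the $p$-support is replaced by a spectral sheaf. For $Y$ Lagrangian there is a universal smooth formal scheme $\pi:\NN\to X'\series h$ satisfying \eqref{eq: admissible}. Its special fiber is an $\mathbb A^n$-bundle over $Y'$.

\begin{theorem}\label{thm: bundles}
Let $k$ be perfect and $Y\subseteq X$ a smooth Lagrangian subvariety. The category of quantizations of rank $r$ vector bundles on $Y$ is equivalent to the category of coherent sheaves on $\NN$, twisted by the class
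\[ \pi^*[\OO_h^\sharp]+\bar\act(\NN), \]
which have no $h$-torsion and whose reduction modulo $h$ is finite and flat of degree $r$ over $Y'$.
\end{theorem}

Theorem \ref{thm: main} is the counterpart of the theorem of Baranovsky, Ginzburg, Kaledin and Pecharich \cite{bgkp} in characteristic zero, which was extended to vector bundles in \cite{bc}. Beyond first order, their criterion involves only the restriction of the period to $Y$. One might hope for such a criterion here, with no mention of $Z$. There is none, because \eqref{eq: main}, viewed as an equation for $Z$, can encode any polynomial system.

\begin{theorem}\label{thm: examples}
Let $k$ be algebraically closed, $Y$ a product of $n\geq2$ supersingular elliptic curves, and $X=T^*Y$ with its tautological $1$-form. The admissible deformations $Z_\lambda$ of the zero section are indexed by $\lambda\in k\series h^n$.
\begin{enumerate}
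\item Given polynomials $g_{ij}\in k\series h[\lambda_1,\dots,\lambda_n]$ for $i<j$, there is a Frobenius-constant quantization of $X$ such that $Z_\lambda$ is the $p$-support of a quantized line bundle if and only if all $g_{ij}(\lambda)$ vanish.
\item There are two Frobenius-constant quantizations of $X$ whose periods agree on $Y'\series h$, such that $\OO_Y$ can be quantized over one and no line bundle on $Y$ can be quantized over the other.
\end{enumerate}
\end{theorem}

The closest work since \cite{mun} is that of Bogdanova, Kubrak, Travkin and Vologodsky \cite{bktv}. They construct a canonical quantization of the category of quasicoherent sheaves on $X$, in which $K_Y^{(1-p)/2}$ has a canonical quantization for every restricted $Y$. This corresponds to the case of \eqref{eq: main} with no period and no action term. They also classify categorical quantizations and use periods with values in relative cohomology, and we do not claim that idea as new. We construct the period directly, in a form that can be evaluated on any admissible $Z$.

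Several other ideas are borrowed. The algebra $\Aa_Z$ globalizes an algebra used for the local model in \cite[Proposition 3.12]{mun}, although we need no normal form for $Y$. The action class is an instance of the gerbes which Travkin attaches to extended curvature \cite{travkin}, generalizing \cite[\S4]{ov}. The connection in \S\ref{ss: fedosov} is modeled on Fedosov's \cite{fedosov}. For differential operators, splitting along $p$-supports is studied in \cite{bitoun,dodd}, and spectral descriptions like Theorem \ref{thm: bundles} go back to \cite{bb}. We do not treat singular subvarieties or $p=2$.

\section{Geometry of $p$-supports}

\subsection{Conventions}

Sheaves live on small \'etale sites, which we identify along universal homeomorphisms. A \emph{smooth formal scheme} $T$ over $k\series h$ is a flat $h$-adic formal scheme whose special fiber $T_0$ is smooth of finite type. The rings of sections of $\OO_T$ over affines are regular, and $\OO_T[h^{-1}]^\times=\OO_T^\times\times h^{\mathbb Z}$. We write $H^2(T,\mathbb G_m)$ for $H^2(T_0,\OO_T^\times)$.

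A \emph{splitting bundle} of an algebra $\mathcal C$ is a module $V$ over the base ring, locally a summand of a finite free module, with an isomorphism $\mathcal C\cong\sEnd(V)$. The class of an Azumaya algebra is the class of its gerbe of splitting bundles.

We suppress $s$ from the notation. The sheaf $\OO_h$ is locally free over $\OO_{X'}\series h$, with a basis of ordered monomials in lifts of \'etale coordinates. Here and below, the exponents of monomials range over $\{0,\dots,p-1\}$. For sections $a,b$ of $\OO_h$, let $\bar a\in\OO_X$ be the reduction of $a$, and put
\[ \{a,b\}=h^{-1}[a,b],\qquad a^\pop=h^{1-p}(a^p-\bar a^p). \]
Let $H_f=\{f,-\}$, with $\omega(H_f,H_g)=\{f,g\}$. Then $H_f^p=H_{f^\pop}$. For a $1$-form $\beta$ and a vector field $\partial$, put $i^\pop_\partial\beta=\beta(\partial^p)-\partial^{p-1}(\beta(\partial))$. If $\beta$ is closed, Cartier's formula says that $i_\partial^\pop\beta=\langle C\beta,\partial'\rangle$. By \cite[Theorem 1.12]{bk}, there is a unique global section $[\eta]$ of $\Omega^1_X/d\OO_X$ with
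\begin{equation}\label{eq: eta}
 d\eta=\omega,\qquad f^\pop=i^\pop_{H_f}\eta\quad\text{for all }f.
\end{equation}

\subsection{Admissible deformations}

Let $Y\subseteq X$ be smooth of dimension $n$, and let $I\subseteq\OO_h$ be the preimage of $I_Y$. Suppose that $Y$ is Lagrangian. Then $\{I,I\}\subseteq I$, the map $f\mapsto H_f|_Y$ identifies $I_Y/I_Y^2$ with $T_Y$, and $\eta|_Y$ is closed. By \eqref{eq: eta},
\[ f^\pop|_Y=\langle C(\eta|_Y),H_f'\rangle\in\OO_{Y'}\qquad(f\in I_Y), \]
as claimed in the introduction. If $a\in I$ and $\kappa\in\OO_{X'}$ lifts $\bar a^\pop|_Y$, then
\begin{equation}\label{eq: pth-power}
 (a/h)^p=h^{-p}\bigl(\bar a^p+h^{p-1}\kappa\bigr)+h^{-1}\bigl(a^\pop-\kappa\bigr),\qquad a^\pop-\kappa\in I.
\end{equation}

We extend Definition \ref{def: admissible} as follows. A $k\series h$-morphism $T\to X'\series h$ from a smooth formal scheme is \emph{admissible} if $T_0$ maps to $Y'$ and \eqref{eq: admissible} holds in $\OO_T/h^p$. The left side of \eqref{eq: admissible} is $p$-linear in $f$, so it is enough to test generators of $I_Y$.

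\begin{proposition}\label{prop: support}
Let $Y\subseteq X$ be smooth of dimension $n$, and let $M$ quantize a line bundle $\LL$ on $Y$. Then $Y$ is Lagrangian, and the $p$-support of $M$ is an admissible formal deformation of $Y'$.
\end{proposition}
\begin{proof}
The module $M$ is coherent over $\OO_{X'}\series h$, and $h^{-1}I$ acts on it. For $a,b\in I$, the element $\{a,b\}=h[a/h,b/h]$ acts by zero on $\LL$, so it lies in $I$. Thus $Y$ is Lagrangian.

Put $\mathcal R=\sEnd_{\OO_h}(M)$. As $M$ has no $h$-torsion, neither does $\mathcal R$, and $\mathcal R/h$ embeds in $\sEnd_{\OO_Y}(\LL)=\OO_Y$. The image commutes with the operators $a/h$ for $a\in I$, whose symbols $H_{\bar a}$ span $T_Y$. It therefore lies in $\OO_{Y'}$. Since $\OO_{X'}\to\OO_{Y'}$ is onto, $\mathcal R/h=\OO_{Y'}$, and $\OO_{X'}\series h\to\mathcal R$ is onto by Nakayama's lemma. So the $p$-support has structure sheaf $\mathcal R$ and is a formal deformation of $Y'$. By \eqref{eq: pth-power}, $\bar a^p+h^{p-1}\kappa$ maps $M$ into $h^pM$, so its image in $\mathcal R$ is divisible by $h^p$.
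\end{proof}

Near a point of a Lagrangian $Y$, we can choose sections $x_1,\dots,x_n,y_1,\dots,y_n$ of $\OO_h$ whose reductions are \'etale coordinates, such that the $\bar y_i$ generate $I_Y$ and $H_{\bar y_i}|_Y=\partial/\partial\bar x_i$. We call these \emph{adapted coordinates}.

\section{The gerbe of quantizations}

\subsection{An Azumaya algebra}

Let $Y$ be Lagrangian and $T\to X'\series h$ admissible. Write $\OO_{h,T}$ for the pullback of $\OO_h$.

\begin{definition}
Let $\Aa_T\subseteq\OO_{h,T}[h^{-1}]$ be the subalgebra generated by $\OO_{h,T}$ and the image of $h^{-1}I$.
\end{definition}

\begin{proposition}\label{prop: azumaya}
The algebra $\Aa_T$ is Azumaya of rank $p^{2n}$ over $\OO_T$. If $M$ is a splitting bundle, then $M/hM$ is a line bundle on $T_0\times_{Y'}Y$.
\end{proposition}
\begin{proof}
Take adapted coordinates and put $\xi_i=y_i/h$. The image of $h^{-1}I$ lies in $\mathfrak g=\OO_{h,T}+\sum_i\OO_{h,T}\xi_i$. We have
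\[ [\xi_i,\OO_{h,T}]\subseteq\OO_{h,T},\qquad[\xi_i,\xi_j]\in\mathfrak g,\qquad\xi_i^p\in\mathfrak g. \]
The second relation holds because $Y$ is Lagrangian, and the third by \eqref{eq: pth-power} and admissibility. By induction on the degree in the $\xi_i$, the monomials $\xi^\nu$ span $\Aa_T$ as a left $\OO_{h,T}$-module. In particular $\Aa_T$ is coherent. As $y_i\in h\Aa_T$, the monomials $x^\mu\xi^\nu$ span $\Aa_T/h$ over $\OO_T$, and hence span $\Aa_T$. They are independent because the $x^\mu y^\nu$ are. So $\Aa_T$ is locally free of rank $p^{2n}$.

Let $A$ be the fiber at a geometric point $\Spec K\to T_0$. Since $I$ maps into $h\Aa_T$, there is a homomorphism to $A$ from
\[ P=\OO_Y\otimes_{\OO_{Y'}}K\cong K[x_1,\dots,x_n]/\bigl((x_i-b_i)^p\bigr),\qquad b_i\in K, \]
which intertwines $\partial/\partial x_i$ with $\ad\xi_i$. Let $V$ be a simple $A$-module. Its annihilator in $P$ is a proper ideal stable under all $\partial/\partial x_i$, and is therefore zero. A vector not killed by the one-dimensional socle of $P$ generates a free $P$-module, so $\dim V\geq p^n$. But $A$ has dimension $p^{2n}$ and surjects onto $\mathrm{End}_K(V)$. Hence $A=\mathrm{End}_K(V)$ and $V\cong P$. Both assertions follow, the second by Nakayama's lemma and comparison of ranks.
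\end{proof}

\begin{corollary}\label{cor: splitting}
If $Z$ is an admissible deformation of $Y'$, the quantizations of line bundles on $Y$ with $p$-support $Z$ are exactly the splitting bundles of $\Aa_Z$.
\end{corollary}
\begin{proof}
Such a quantization $M$ is an $\Aa_Z$-module. It is locally free of rank $p^n$ over $\OO_Z$, because it has no $h$-torsion and $M/hM$ is locally free of that rank over $\OO_{Y'}$. A homomorphism between Azumaya algebras of equal rank is an isomorphism, so $\Aa_Z=\sEnd(M)$. The converse is Proposition \ref{prop: azumaya}.
\end{proof}

\subsection{Inverting $h$}

\begin{lemma}\label{lem: lattice}
Let $\mathcal C$ be an Azumaya algebra on a smooth formal scheme $T$ over $k\series\varpi$, and $V$ a splitting bundle of $\mathcal C[\varpi^{-1}]$. There is a $\mathcal C$-submodule $\Lambda\subseteq V$ which is a splitting bundle of $\mathcal C$ and satisfies $\Lambda[\varpi^{-1}]=V$. It is unique up to multiplication by a locally constant power of $\varpi$.
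\end{lemma}
\begin{proof}
Locally $\mathcal C$ splits, and Morita equivalence reduces the local question to $\mathcal C=\OO_T$. For a regular ring $R$, every invertible $R[\varpi^{-1}]$-module extends to $R$. So $V$ is locally trivial, and the possible $\Lambda$ form a torsor over $\OO_T[\varpi^{-1}]^\times/\OO_T^\times=\mathbb Z$. This torsor has a global section, since $H^1_{\acute et}(T_0,\mathbb Z)=0$ for normal $T_0$.
\end{proof}

We call $\Lambda$ a \emph{lattice} and put $\red_{\mathcal C}(V)=\Lambda/\varpi\Lambda$. Multiplication by powers of $\varpi$ identifies the reductions of different lattices. Thus $\red_{\mathcal C}$ is functorial for isomorphisms, and a scalar $\varpi^jg$ with $g\in\OO_T^\times$ acts on it by $g\bmod\varpi$. It commutes with tensor products, and with pullback along morphisms that send the parameter to a power of the parameter.

\begin{proof}[Proof of the equivalences in Theorem \ref{thm: existence}]
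Proposition \ref{prop: support} and Corollary \ref{cor: splitting} show that (1) and (3) are equivalent. They imply (2), since $\Aa_Z[h^{-1}]=\OO_{h,Z}[h^{-1}]$.

Assume (2), and let $V$ be a splitting bundle. We may take $Y$ connected. Over a nonempty connected affine \'etale $U\to Y'$, choose a coherent $\OO_{h,Z}$-submodule $M\subseteq V$ with $M[h^{-1}]=V$. After shrinking $U$, the module $M/hM$ is free over $\OO_{Y'}$, so $M$ is free over $\OO_Z$, necessarily of rank $p^n$. The generic stalk of $M/hM$ is a module over the Artin local ring $\OO_X\otimes_{\OO_{X'}}k(U)$, whose residue field has degree $p^n$ over $k(U)$. It therefore has length one. After shrinking again, $M$ quantizes a line bundle on $Y\times_{Y'}U$.

The proof of Proposition \ref{prop: support} is \'etale local, so $Y$ is Lagrangian and $Z$ is admissible over a dense open subset. Sections of $\OO_Y$ and of $\OO_Z/h^p$ that vanish on a dense open subset are zero, so both conditions hold everywhere. Now Lemma \ref{lem: lattice} gives a splitting bundle of $\Aa_Z$ inside $V$, which proves (3).
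\end{proof}

\subsection{Framed gerbes}

Let $T$ be a smooth formal scheme over $k\series h$ and $S\to T_0$ a finite universal homeomorphism. Put $H^2(T,S)=\mathbb H^2(\OO_T^\times\to\OO_S^\times)$. A \emph{framed gerbe} is an $\OO_T^\times$-gerbe $\GG$ with a morphism $\tau$ to the stack of line bundles on $S$, acting on automorphisms by $\OO_T^\times\to\OO_S^\times$.

On a hypercover, choose objects $M_i$, generators $e_i$ of $\tau(M_i)$, and isomorphisms $\phi_{ij}:M_j\to M_i$. The units
\[ \phi_{ij}\phi_{jk}\phi_{ik}^{-1}\in\OO_T^\times,\qquad\tau(\phi_{ij})e_j/e_i\in\OO_S^\times \]
form a cocycle, whose class $[\GG]\in H^2(T,S)$ does not depend on the choices. The class $c(\LL)$ is represented by $1$ together with the transition functions of $\LL$. Two facts follow from this description.
\begin{itemize}
\item[(G1)] $[\GG]=c(\LL)$ if and only if $\GG$ has a global object $M$ with $\tau(M)\cong\LL$. Indeed, the equality says that the choices can be made so that the $\phi_{ij}$ are descent data inducing the transition functions of $\LL$.
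\item[(G2)] Suppose a morphism $\GG_1\times\GG_2\to\GG_3$ multiplies automorphisms, and there is a natural isomorphism $\tau_3\cong\tau_1\otimes\tau_2\otimes\LL$. Then $[\GG_3]=[\GG_1]+[\GG_2]+c(\LL)$.
\end{itemize}
We also use framed $\OO_T[h^{-1}]^\times$-gerbes, where we require $\tau(h)=1$. Deleting the powers of $h$ from the cocycle gives a class in $H^2(T,S)$, and (G2) remains true.

For an admissible deformation $Z$, let $\mathfrak o_Z\in H^2(Z,Y)$ be the class of the gerbe of splitting bundles of $\Aa_Z$, framed by $M\mapsto M/hM$. By Corollary \ref{cor: splitting} and (G1),
\begin{equation}\label{eq: criterion}
 \LL\text{ has a quantization with $p$-support }Z\iff c(\LL)=\mathfrak o_Z .
\end{equation}
The same cocycle represents the gerbe of splitting bundles of $\OO_{h,Z}[h^{-1}]$, framed by $\red_{\Aa_Z}$. We will compute $\mathfrak o_Z$ in this second form.

\section{The period}

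From now on $k$ is perfect. No subvariety $Y$ is involved in this section.

\subsection{Connections of a given type}

Let $R_0\subseteq R$ be sheaves of commutative rings such that $R^p\subseteq R_0$ and $R$ locally has a finite $p$-basis over $R_0$. Forms, vector fields and connections are taken relative to $R_0$. For any connection, flat or not, put $\psi_\nabla(\partial)=\nabla_\partial^p-\nabla_{\partial^p}$. Jacobson's formula gives, for a scalar $1$-form $\beta$,
\begin{equation}\label{eq: jacobson}
 \psi_{\nabla+\beta}(\partial)=\psi_\nabla(\partial)+\beta(\partial)^p-i^\pop_\partial\beta .
\end{equation}
For flat $\nabla$, the $p$-curvature $\psi_\nabla$ is $p$-linear in $\partial$ and takes horizontal values \cite[\S5]{katz}.

\begin{definition}
Let $[\theta]$ be a section of $\Omega^1_R/dR$. A connection $\nabla$ has \emph{type} $[\theta]$ if, for a local representative $\theta$, the connection $\nabla-\theta$ is flat with $p$-curvature $\partial\mapsto-\theta(\partial)^p$.
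\end{definition}

By \eqref{eq: jacobson}, the representative does not matter. Up to sign, the type is the extended curvature of \cite{travkin}. Types add under tensor product and change sign under duality. By Cartier descent \cite[Theorem 5.1]{katz}, modules with a connection of type $0$ are equivalent to $R_0$-modules.

Types are also compatible with pullback along a map $\phi$ of such pairs of rings. To see this, let $\nabla$ be flat, with components $\nabla_i$ along a $p$-basis $z_i$. The pullback is given by $\partial\otimes1+\sum_i\partial(\phi z_i)\otimes\nabla_i$, and by Jacobson's formula its $p$-curvature is $\sum_i\partial(\phi z_i)^p\otimes\nabla_i^p$.

\subsection{The Weyl order}

For a symplectic vector space $V$ of dimension $2n$, let $W(V)$ be the algebra generated by $V$ with relations $[v,v']=\langle v,v'\rangle$ and $v^p=0$. It is the endomorphism algebra of the Fock space $\mathbb S=k[q_1,\dots,q_n]/(q_i^p)$. As $Sp(V)$ is semisimple and simply connected, its action on $W(V)$ lifts uniquely to a homomorphism $Sp(V)\to SL(\mathbb S)$.

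If $\ell\subseteq V$ is Lagrangian, the vectors killed by $\ell$ form a line $\mathbb S^\ell$. The stabilizer of $\ell$ acts on this line by $(\det\ell)^m$ for some $m$. Consider a cocharacter with weight $1$ on $\ell$ and weight $-1$ on a Lagrangian complement. Its weights on $\mathbb S$ are the numbers $mn-|\mu|$, one for each monomial $q^\mu$. Their sum is zero and the mean of $|\mu|$ is $n(p-1)/2$, so $m=(p-1)/2$.

Apply this to the bundle $\Omega^1_X$, with pairing $\langle df,dg\rangle=\{f,g\}$. We get a splitting bundle $\mathcal S$ of $W(\Omega^1_X)$. For a Lagrangian subbundle $\ell$ of any pullback of $\Omega^1_X$,
\begin{equation}\label{eq: vacuum}
 \mathcal S^\ell\cong(\det\ell)^{(p-1)/2}.
\end{equation}

Now adjoin $u$ with $u^2=h$. Put $Q=\OO_h\otimes_{\OO_{X'}\series h}\OO_X\series u$, and for $a\in\OO_h$ put
\[ \zeta(a)=a\otimes1-1\otimes\bar a,\qquad w(a)=\zeta(a)/u. \]
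Let $\WW\subseteq Q[u^{-1}]$ be the $\OO_X\series u$-algebra generated by all the $w(a)$. It contains $Q$, since $a=\bar a+uw(a)$.

\begin{lemma}\label{lem: weyl}
If $z_1,\dots,z_{2n}\in\OO_h$ lift \'etale coordinates, the ordered monomials in the $w(z_i)$ form a basis of $\WW$. There is an isomorphism $W(\Omega^1_X)\cong\WW/u\WW$ sending $d\bar a$ to $w(a)$. In particular, $\WW$ is Azumaya on $X\series u$.
\end{lemma}
\begin{proof}
The definitions give
\begin{equation}\label{eq: weyl}
\begin{gathered}
 w(ab)=\bar a\,w(b)+\bar b\,w(a)+u\,w(a)w(b),\qquad w(ha)=ua,\\
 [w(a),w(b)]=\{a,b\},\qquad w(a)^p=u^{p-2}a^\pop,
\end{gathered}
\end{equation}
and $[w(a),Q]\subseteq uQ$. Each $\zeta(a)$ lies in the kernel of the natural map $Q\to\OO_X$, which is $uQ+\sum_iQ\zeta(z_i)$. So $w(a)\in Q+\sum_iQw(z_i)$, and the monomials in the $w(z_i)$ span $\WW$ over $Q$. Thus $\WW$ is coherent. Since $Q\subseteq\OO_X\series u+u\WW$, Nakayama's lemma shows that the monomials span over $\OO_X\series u$. They are independent because the monomials in the $\zeta(z_i)$ form a basis of $Q$.

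By the first line of \eqref{eq: weyl}, $w$ induces a derivation $\OO_X\to\WW/u\WW$. By the second line, and because $p>2$, this derivation induces a homomorphism from $W(\Omega^1_X)$. It takes a basis to a basis.
\end{proof}

\subsection{Fedosov modules}\label{ss: fedosov}

\begin{definition}
A \emph{Fedosov module} is a splitting bundle $E$ of the $\OO_X\lseries h$-algebra $\OO_h\otimes_{\OO_{X'}\series h}\OO_X\lseries h$, together with a connection relative to $\OO_{X'}\lseries h$ which commutes with $\OO_h$ and has type $[\eta]/h$.
\end{definition}

The next statement is a form of \cite[Theorem 1(i)]{bv}. We give a direct proof.

\begin{proposition}\label{prop: fedosov}
Fedosov modules form an $\OO_{X'}\lseries h^\times$-gerbe.
\end{proposition}
\begin{proof}
For two Fedosov modules, the $\OO_h$-linear and $\OO_X\lseries h$-linear maps between them form an invertible module with a connection of type $0$. It descends to an invertible $\OO_{X'}\lseries h$-module, which is locally trivial by Lemma \ref{lem: lattice}. So it remains to prove local existence. We work on an affine \'etale neighborhood $\Spec R$, shrinking it as needed, with $z_i$ as in Lemma \ref{lem: weyl} and a representative $\eta$.

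\emph{Step 1: a module and a connection.} Write $\WW=\mathrm{End}(\Lambda)$ with $\Lambda$ free over $R\series u$. By the Skolem--Noether theorem, the involution $u\mapsto-u$ of $\WW$ is induced by a semilinear automorphism $\sigma$ of $\Lambda$. The scalar $\sigma^2$ commutes with $\sigma$, so it lies in $R\series h^\times$ and is \'etale locally a square there. Rescale so that $\sigma^2=1$. Then $E=\Lambda[u^{-1}]^\sigma$ is a splitting bundle over $R\lseries h$.

The derivation $\{z_i,-\}\otimes1+1\otimes H_{\bar z_i}$ of $Q$ sends $w(b)$ to $w(\{z_i,b\})$, so it preserves $\WW$. Linear derivations of a matrix algebra are inner. Hence this derivation is the commutator with a first-order operator $D_i$ on $\Lambda$ with symbol $H_{\bar z_i}$. By averaging, we may assume that $D_i$ commutes with $\sigma$. Define a connection on $\Lambda[u^{-1}]$ by
\[ \nabla_{H_{\bar z_i}}=D_i-h^{-1}\zeta(z_i). \]
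It commutes with $\sigma$ and with $\OO_h\otimes1$. So it restricts to $E$, and its curvature $F$ and the operators $\psi_\nabla(\partial)$ take values in the scalars $R\lseries h$.

\emph{Step 2: the polar parts.} For $a\in\OO_h$ put $D_a=\nabla_{H_{\bar a}}+h^{-1}\zeta(a)$. If $d\bar a=\sum g_i\,d\bar z_i$, then
\[ D_a=\sum g_iD_i+u^{-1}\Bigl(w(a)-\sum g_iw(z_i)\Bigr), \]
which preserves $\Lambda$ by Lemma \ref{lem: weyl}. We have $[\nabla_{H_{\bar a}},\zeta(b)]=-\{\bar a,\bar b\}$. In particular the two summands in the definition of $D_a$ commute. Using \eqref{eq: weyl}, we find
\begin{align*}
 [D_a,D_b]-D_{\{a,b\}}&=F(H_{\bar a},H_{\bar b})-h^{-1}\{\bar a,\bar b\},\\
 D_a^p-D_{a^\pop}&=\psi_\nabla(H_{\bar a})+h^{-1}\bar a^\pop .
\end{align*}
These scalars preserve $\Lambda$, so they lie in $R\series h$. Put $\nabla^1=\nabla-\eta/h$. The first identity shows that its curvature $F^1$ lies in $\Omega^2_R\series h$. The second, with \eqref{eq: eta} and \eqref{eq: jacobson}, shows that
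\begin{equation}\label{eq: regular}
 \psi_{\nabla^1}(H_f)+\bigl(\eta(H_f)/h\bigr)^p\in R\series h\qquad(f\in R).
\end{equation}

\emph{Step 3: the regular parts.} The form $F^1$ is closed by the Bianchi identity. We argue as in \cite[Lemma 4.4]{mun} that it is exact. With $\partial_i=\partial/\partial\bar z_i$,
\[ \partial_i^{p-1}F^1_{ij}=(\ad\nabla^1_{\partial_i})^p(\nabla^1_{\partial_j})=-\partial_j\bigl(\psi_{\nabla^1}(\partial_i)\bigr). \]
So $\partial_j^{p-1}\partial_i^{p-1}F_{ij}^1=0$. These are the components of $C(F^1)$, where $C$ is applied to each coefficient of $h$. Hence $F^1=-d\beta$ for some $\beta\in\Omega^1_R\series h$.

The connection $\nabla^1+\beta$ is flat and still satisfies \eqref{eq: regular}. By $p$-linearity and horizontality, its $p$-curvature is $-\eta'/h^p+\sum_{j\geq0}h^j\gamma_j$ for some $1$-forms $\gamma_j$ on the Frobenius twist. Adding a closed form $\alpha=\sum_{j\geq0} h^j\alpha_j$ changes it by
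\[ \sum h^{pj}\alpha_j'-\sum h^jC(\alpha_j). \]
The equation $\alpha_0'-C(\alpha_0)=-\gamma_0$ has a closed solution \'etale locally \cite[(4.1.1)]{ov}. For $j\geq1$ we need $C(\alpha_j)=\gamma_j+\alpha'_{j/p}$, where the last term is omitted if $p\nmid j$. These equations can be solved in turn without further shrinking, since $C$ is surjective on an affine. Then $\nabla+\beta+\alpha$ has type $[\eta]/h$ and commutes with $\OO_h$.
\end{proof}

For a Fedosov module $E$, both $\mathcal S$ and $\red_\WW(E\otimes\OO_X\lseries u)$ are splitting bundles of $W(\Omega^1_X)$. The module maps from the first to the second form a line bundle $\tau(E)$, and
\begin{equation}\label{eq: framing}
 \red_\WW(E\otimes\OO_X\lseries u)=\mathcal S\otimes\tau(E).
\end{equation}

\begin{definition}
The \emph{period} $\Per(\OO_h)\in H^2(X'\series h,X)$ is the class of the gerbe of Fedosov modules, framed by $\tau$. We write $[\OO_h^\sharp]$ for its image in $H^2(X'\series h,\mathbb G_m)$.
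\end{definition}

\begin{remark}
This agrees with the notation of \cite{bv,mun}. There $\OO_h^\sharp$ is an Azumaya algebra on $X'\series h$ which becomes $\OO_h\otimes\mathcal D_{X,[\eta],h}^{op}$ when $h$ is inverted. With $[\eta]$ normalized by \eqref{eq: eta}, a module over $\mathcal D_{X,[\eta],h}[h^{-1}]$ is the same as a connection of type $-[\eta]/h$. If $E$ is a Fedosov module, $E\otimes K_X$ is thus a right module over this algebra. Comparing ranks, it is a splitting bundle of $\OO_h^\sharp[h^{-1}]$. So the two gerbes are equivalent.
\end{remark}

\section{Computation of the obstruction}

\subsection{The action class}

Let $Y$ be Lagrangian and $T\to X'\series h$ admissible. Let $\tilde T$ be the formal scheme with structure sheaf $\OO_T^{1/p}$. It is smooth over $k\series t$, where $t^p=h$. It has a $p$-basis over $T$, consisting of $t$ and the $p$-th roots of local coordinates. Taking $p$-th roots in $\OO_X^p=\OO_{X'}\to\OO_T$ defines a $k\series h$-morphism
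\[ \iota:\tilde T\to X\series h \]
which covers $T\to X'\series h$. Forms and connections on $\tilde T$ are taken relative to $T$, so that $dt\neq0$.

Let $\mathcal P_T$ be the stack of invertible $\OO_{\tilde T}[t^{-1}]$-modules $N$ with a connection of type $-\iota^*[\eta]/h$.

\begin{lemma}\label{lem: product}
The stack $\mathcal P_T$ is an $\OO_T[h^{-1}]^\times$-gerbe. If $E$ is a Fedosov module and $N$ is an object of $\mathcal P_T$, then
\begin{equation}\label{eq: product}
 V=(\iota^*E\otimes N)^\nabla
\end{equation}
is a splitting bundle of $\OO_{h,T}[h^{-1}]$, and $V\otimes_{\OO_T}\OO_{\tilde T}=\iota^*E\otimes N$.
\end{lemma}
\begin{proof}
The connection on $\iota^*E\otimes N$ has type $0$ and commutes with $\OO_h$, so the assertions about $V$ follow from Cartier descent. Descent and Lemma \ref{lem: lattice} also show that two objects of $\mathcal P_T$ are locally isomorphic, with automorphisms $\OO_T[h^{-1}]^\times$.

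Locally there exist a Fedosov module $E$ and, by Proposition \ref{prop: azumaya}, a splitting bundle $V_0$ of $\OO_{h,T}[h^{-1}]$. Then $\iota^*E$ and $V_0\otimes\OO_{\tilde T}$ split the same algebra, and they carry connections of types $\iota^*[\eta]/h$ and $0$. The module maps from the first to the second form an object of $\mathcal P_T$.
\end{proof}

\begin{definition}
The \emph{action class} $\act(T)\in H^2(T,\tilde T_0)$ is the class of $\mathcal P_T$, framed by $N\mapsto\red_{\OO_{\tilde T}}(N)$. Its image in $H^2(T,\mathbb G_m)$ is $\bar\act(T)$.
\end{definition}

If $Z$ is an admissible deformation of $Y'$, the special fiber $\tilde Z_0$ is $Y$, so $\act(Z)$ lies in $H^2(Z,Y)$.

Here is the explicit description given in the introduction. Put $\theta=\iota^*\eta/h$ and $\mathcal K=\OO_{\tilde T}[t^{-1}]$. By \eqref{eq: jacobson}, the connection $d+\beta$ has type $-[\theta]$ exactly when $\beta+\theta$ is closed and its image under the absolute Cartier operator is $\beta$. Equivalently, $C^{-1}\beta-\beta\equiv\theta$ modulo $d\mathcal K$, where $C^{-1}(f\,dg)=f^pg^{p-1}dg$. The solutions form a torsor over $d\log\mathcal K^\times=\mathcal K^\times/\mathcal K^{\times p}$. Its class lies in
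\[ H^1(\mathcal K^\times/\mathcal K^{\times p})=\mathbb H^2\bigl(\OO_T[h^{-1}]^\times\to\mathcal K^\times\bigr). \]
We obtain $\act(T)$ by deleting powers of $h$ in the first term and taking leading coefficients in the second. In particular $p\,\act(T)=0$.

\begin{example}
If $Y$ is restricted and $Z=Y'\series h$, then $\iota^*[\eta]=0$ and $\act(Z)=0$. So the formula in Theorem \ref{thm: existence} specializes to \cite[Theorem 1.3]{mun}.

Next let $X=T^*Y$, and let $Z$ be the graph of $h^p\gamma'$ for a $1$-form $\gamma$ on $Y$. Then $\iota^*\eta/h=\gamma$. So $\bar\act(Z)$ is the pullback to $Z\cong Y'\series h$ of the gerbe of flat line bundles with $p$-curvature $\gamma'$ \cite[Proposition 4.2]{ov}. Zhang \cite{zhang} shows that this gerbe is nontrivial for some $\gamma$ whenever $k$ is algebraically closed and $Y$ is proper with a global $1$-form that is not closed. Thus the action term is needed even for restricted $Y$.
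\end{example}

\subsection{Comparison of framings}

Let $Z$ be an admissible deformation. Let $\hat Z$ be obtained from $\tilde Z$ by adjoining $\varpi$ with $\varpi^2=t$, and put $u=\varpi^p$. Then $\iota$ extends to $\hat Z\to X\series u$. The pullback $\hat\WW$ of $\WW$ is an Azumaya algebra on $\hat Z$, with
\[ \hat\WW[\varpi^{-1}]=\OO_{h,Z}\otimes_{\OO_Z}\OO_{\hat Z}[\varpi^{-1}],\qquad\hat\WW/\varpi=W(\Omega^1_X|_Y). \]
So the same algebra has two Azumaya orders, one coming from $\Aa_Z$ and one from $\WW$. The next lemma compares the two reductions. Let $\ell\subseteq\Omega^1_X|_Y$ be the conormal bundle.

\begin{lemma}\label{lem: vacuum}
For splitting bundles $V$ of $\OO_{h,Z}[h^{-1}]$, there is a natural isomorphism of line bundles on $Y$,
\[ \red_{\Aa_Z}(V)\cong\red_{\hat\WW}\bigl(V\otimes_{\OO_Z}\OO_{\hat Z}\bigr)^\ell. \]
\end{lemma}
\begin{proof}
Let $M\subseteq V$ be a lattice for $\Aa_Z$. Put $\hat M=M\otimes\OO_{\hat Z}$ and $\Lambda=\hat\WW\cdot\hat M$. We show that $\Lambda$ is a lattice for $\hat\WW$, and that the inclusion $M\subseteq\Lambda$ induces the isomorphism.

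Take adapted coordinates, and put $q_i=w(x_i)$ and $r_i=w(y_i)$. We have $y_i\hat M\subseteq h\hat M$. By admissibility $\bar y_i^p\in h^{p-1}\OO_Z$, so $\iota^*\bar y_i\in\varpi^{2p-2}\OO_{\hat Z}$. Therefore
\begin{equation}\label{eq: annihilation}
 r_i\hat M\subseteq\varpi^{p-2}\hat M\subseteq\varpi\hat M .
\end{equation}
The monomials $q^\mu r^\nu$ form a basis of $\hat\WW$, so $\Lambda=\sum_\mu q^\mu\hat M$.

Let $e\in M$ lift a generator of the line bundle $M/hM$. The elements $x^\mu e$ form a basis of $M$. By a triangular change of basis, the elements $\zeta(x)^\mu e=u^{|\mu|}q^\mu e$ form a basis of $\hat M$. Hence $\hat M\subseteq\OO_{\hat Z}\,e+\varpi\Lambda$, and the $q^\mu e$ span $\Lambda/\varpi\Lambda$. They are independent, so by Nakayama's lemma they form a basis of $\Lambda$. Thus $\Lambda$ is a lattice.

The $r_i$ reduce to the basis $d\bar y_i$ of $\ell$. By \eqref{eq: annihilation}, the basis vector $e$ generates the line bundle $(\Lambda/\varpi\Lambda)^\ell$. The map $M/hM\to\Lambda/\varpi\Lambda$ is $\OO_Y$-linear, because $a-\iota^*\bar a=uw(a)$ lies in $\varpi\hat\WW$ for $a\in\OO_h$. So it is an isomorphism onto that line bundle. The map involves no coordinates, and it is compatible with isomorphisms and with replacing $M$ by $hM$.
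\end{proof}

\begin{theorem}\label{thm: formula}
For every admissible $T\to X'\series h$ we have $[\Aa_T]=[\OO_h^\sharp]|_T+\bar\act(T)$. For every admissible deformation $Z$ of $Y'$ we have
\[ \mathfrak o_Z=\Per(\OO_h)|_Z+\tfrac12c(K_Y)+\act(Z). \]
\end{theorem}
\begin{proof}
The functor \eqref{eq: product} multiplies automorphisms, which gives the first formula. For $T=Z$, apply $\red_{\hat\WW}$ to the pullback to $\hat Z$ of the identity $V\otimes\OO_{\tilde Z}=\iota^*E\otimes N$. By \eqref{eq: framing},
\[ \red_{\hat\WW}(V\otimes\OO_{\hat Z})\cong\mathcal S|_Y\otimes\tau(E)|_Y\otimes\red(N). \]
Now take the subsheaf killed by $\ell\cong T_Y$. Lemma \ref{lem: vacuum} and \eqref{eq: vacuum} give a natural isomorphism
\[ \red_{\Aa_Z}(V)\cong K_Y^{(1-p)/2}\otimes\tau(E)|_Y\otimes\red(N). \]
The second formula follows from (G2).
\end{proof}

The first formula completes the proof of Theorem \ref{thm: existence}.

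\begin{proof}[Proof of Theorem \ref{thm: main}]
Admissibility is necessary by Proposition \ref{prop: support}. For admissible $Z$, combine \eqref{eq: criterion} with Theorem \ref{thm: formula}. If $\Aa_Z$ splits, its splitting bundles up to isomorphism form a torsor over $\Pic(Z)$. Tensoring $M$ with a line bundle on $Z$ tensors $M/hM$ with the pullback of that bundle to $Y$, which gives the last assertion.
\end{proof}

\subsection{Vector bundles}

Take adapted coordinates, and let $\kappa_i\in\OO_{X'}$ lift $\bar y_i^\pop|_Y$. Define $\NN$ locally as the formal spectrum of
\[ \OO_{X'}[v_1,\dots,v_n]\series h\big/\bigl(h^pv_i-\bar y_i^p-h^{p-1}\kappa_i\bigr). \]
Modulo $h$ the equations form a regular sequence cutting out $Y'\times\mathbb A^n$. So this formal scheme is smooth and admissible, and every admissible morphism factors uniquely through it. By this universal property, the local pieces glue to $\pi:\NN\to X'\series h$.

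\begin{proof}[Proof of Theorem \ref{thm: bundles}]
We first show that $\pi_*$ is an equivalence from coherent $\Aa_\NN$-modules without $h$-torsion, with support finite over $Y'$, to quantizations of coherent sheaves on $Y$. We may work over an affine chart as above.

Such an $\Aa_\NN$-module $M$ is complete and satisfies $IM\subseteq hM$, and $M/hM$ is finite over $\OO_{Y'}$. So it is a quantization. Conversely, let $M$ be a quantization. By \eqref{eq: pth-power}, the central operators $v_i=h^{-p}(\bar y_i^p+h^{p-1}\kappa_i)$ preserve $M\subseteq M[h^{-1}]$. By completeness they define an action of $\OO_\NN$. As $h^{-1}I$ also preserves $M$, we get an action of $\Aa_\NN$. The module $M$ is finite over $\OO_{X'}\series h$, so it is coherent on $\NN$ with support finite over $Y'$. Since the modules are complete and have no $h$-torsion, this action is unique and is respected by all $\OO_h$-linear maps.

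By Morita theory and Theorem \ref{thm: formula}, coherent $\Aa_\NN$-modules $M$ correspond to coherent sheaves $\mathcal F$ twisted by the stated class. \'Etale locally, $M\cong\mathcal F^{\oplus p^n}$. By the Auslander--Buchsbaum formula, $M/hM$ is locally free of rank $r$ over $Y$ if and only if it is locally free of rank $rp^n$ over $Y'$. This holds exactly when $\mathcal F/h\mathcal F$ is flat of degree $r$ over $Y'$.
\end{proof}

\section{Dependence on the $p$-support}

\begin{proof}[Proof of Theorem \ref{thm: examples}]
Choose a basis $\partial_1,\dots,\partial_n$ of invariant vector fields on $Y$. They commute, and $\partial_i^p=0$ by supersingularity. Let $\bar y_i$ be the corresponding functions on $X=T^*Y$, and put $v_i=\bar y_i^p$, so that $X'=Y'\times\Spec k[v_1,\dots,v_n]$. Since $Y$ is proper, a formal deformation of the zero section is given by setting each $v_i$ equal to a constant in $hk\series h$. As $\bar y_i^\pop=0$, the admissible ones are $Z_\lambda=\{v=h^p\lambda\}$ with $\lambda\in k\series h^n$.

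\emph{The quantization.} Choose $m\geq1$ with $m>p\deg g_{ij}$ for all $i<j$, and put $\epsilon_{ij}(v)=h^mg_{ij}(h^{-p}v)\in k\series h[v]$. With central indeterminates $e_{ij}$, form the iterated Ore extension of $\OO_Y[h,e_{ij}]$ with generators $y_i$ and relations
\[ [y_i,f]=h\partial_if,\qquad[y_i,y_j]=h^2e_{ij}\quad(i<j). \]
The elements $y_i^p$ are central, and the algebra is locally free of rank $p^{2n}$ over $\OO_{Y'}[h,e_{ij},y_i^p]$. Base change along $y_i^p\mapsto v_i$ and $e_{ij}\mapsto\epsilon_{ij}(v)$ gives a locally free $\OO_{X'}\series h$-algebra $\OO_h$ which quantizes $X$.

In any quantization, $a\mapsto a^p\bmod h^{p-1}$ is a ring homomorphism which factors through $\OO_X$ \cite[\S1.2]{bk}. Here it agrees with $a\mapsto\bar a^p$ on $\OO_Y$ and on the $y_i$, so $\OO_h$ is Frobenius-constant. The operation $a\mapsto a^\pop$ vanishes on these generators, so $[\eta]$ is the class of the tautological form.

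Put $\nabla_{\partial_i}=y_i/h$. A quantized line bundle with $p$-support $Z_\lambda$ is then the same as a line bundle $M$ on $Y\series h$ with a $k\series h$-linear connection such that
\begin{equation}\label{eq: example}
 [\nabla_{\partial_i},\nabla_{\partial_j}]=h^mg_{ij}(\lambda),\qquad\nabla_{\partial_i}^p=\lambda_i .
\end{equation}

\emph{Necessity.} Suppose that \eqref{eq: example} holds. The reduction of $(M,\nabla)$ modulo $h$ is flat. Dividing by its constant extension gives a line bundle $M_1$, trivial modulo $h$, with a connection of the same curvature $F$. Modulo each power of $h$, the bundle $M_1$ lies in $\Pic^0$, so $M_1\otimes[-1]^*M_1$ is trivial. This product has a connection of curvature $2F$. Global $1$-forms on $Y$ are closed, so every connection on the trivial line bundle is flat. Hence $F=0$, that is, $g_{ij}(\lambda)=0$.

\emph{Sufficiency.} Let $Y^\natural$ be the moduli scheme of line bundles in $\Pic^0(Y)$ with flat connection. It is the universal vector extension of $\Pic^0(Y)$, a smooth group of dimension $2n$ \cite{mm}. The $p$-curvature is a homomorphism $Y^\natural\to\mathbb G_a^n$. By Cartier descent its kernel is $\Pic^0(Y')$, which is smooth of dimension $n$. So the homomorphism is smooth. The connection $\partial_i+\lambda_i(0)^{1/p}$ on $\OO_Y$ is a $k$-point over $\lambda(0)$, and it therefore lifts to a $k\series h$-point over $\lambda$. If all $g_{ij}(\lambda)$ vanish, the lift satisfies \eqref{eq: example} and quantizes $\OO_Y$. This proves (1).

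For (2), take $g_{12}=1-\lambda_1$ for one quantization and $g_{12}=1$ for the other, with the same $m$ and all other $g_{ij}=0$. We have just seen that $\OO_Y$ can be quantized over the first. By Proposition \ref{prop: support} and (1), no line bundle can be quantized over the second. On $Z=Y'\series h$, where $v=0$, the two algebras coincide, together with their maps to $\OO_Y$. So they have the same class $\mathfrak o_Z$, and by Theorem \ref{thm: formula} their periods agree on $Z$.
\end{proof}

\section{An application to Morita equivalence}

Mundinger obtained Morita equivalences by quantizing the graph of a symplectomorphism that preserves $[\eta]$ \cite[\S5]{mun}. Theorem \ref{thm: existence} lets us apply his argument to any isomorphism of centers, which may depend on $h$ and need not preserve $[\eta]$.

\begin{corollary}
Let $\OO_h^1$ and $\OO_h^2$ be Frobenius-constant quantizations of $X_1$ and $X_2$ over a perfect field, and let $\phi:X_1'\series h\to X_2'\series h$ be an isomorphism over $k\series h$. Then $\OO_h^1$ and $\phi^*\OO_h^2$ are Morita equivalent over their center if and only if they become so after inverting $h$. In that case $\phi\bmod h$ is the Frobenius twist of a symplectomorphism.
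\end{corollary}
\begin{proof}
One direction is clear. For the other, write $\phi\bmod h=f'$ for an isomorphism $f:X_1\to X_2$. The completed tensor product of $(\OO^1_h)^{op}$ and $\OO_h^2$ is a Frobenius-constant quantization of $X_1\times X_2$, with the sign of the first symplectic form reversed. The graph $Z$ of $\phi$ is a formal deformation of the graph of $f'$. A Morita equivalence after inverting $h$ is condition (2) of Theorem \ref{thm: existence} for this $Z$.

Hence the graph of $f$ is Lagrangian, and some line bundle on it has a quantization $M$ with $p$-support $Z$. A lift of a local generator of $M/hM$ generates $M$ freely over each of $\OO_h^1$ and $\phi^*\OO_h^2$. So $M$ is an invertible bimodule, and the two actions of the center on it agree.
\end{proof}

\end{document}
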